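\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newenvironment{NB}{\medskip\noindent{\bf Remark.}}{\medskip}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}\def\QQ{{\mathbb Q}}\def\XX{{\mathbb X}}
\def\lt{{\mathfrak t}}\def\lg{{\mathfrak g}}\def\lh{{\mathfrak h}}
\def\alc{{\mathcal A}}\def\poly{{\mathcal P}}\def\cM{{\mathcal M}}
\def\cK{{\mathcal K}}\def\cS{{\mathcal S}}\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}\def\Fl{{\mathcal Fl}}\def\Waff{{\widetilde W}}
\def\ee{{\bf e}}\def\bG{{\bf G}}

\begin{document}
\title{On the quantum Horn problem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a simple, simply connected compact Lie group. The inequalities of Teleman and Woodward, cut down to a minimal list by Ressayre and by Belkale and Kumar, decide whether $n$ conjugacy classes of $K$ contain elements with product $1$. We solve the same problem for families of solutions, parametrized by any projective subvariety of a product of flag varieties, the last of which is affine. A Schubert variety $X_y$ carries such a family exactly when the inequalities hold at the $y$-translate of the parameters of the classes. The known theorem is the case of a point. For $SU(N)$, every inequality given by a nonzero Gromov--Witten invariant is needed for some family. We also determine the exact range of dimensions in which all continuous families can be solved, and we present the cohomology ring of the space of solutions.
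\end{abstract}

\section{Introduction}

\subsection{The multiplicative Horn problem}

Let $K$ be a simple, connected and simply connected compact Lie group with complexification $G$. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$ such that $T_K=T\cap K$ is a maximal torus of $K$. We write $W$ for the Weyl group, $\Delta$ for the set of simple roots, $\theta$ for the highest root, $Q^\vee$ for the coroot lattice and $\lt=Q^\vee\otimes\RR$.

\medskip\noindent{\bf Conjugacy classes.}
Set $\ee(\tau)=\exp(2\pi\sqrt{-1}\,\tau)$ for $\tau\in\lt$. This map identifies the alcove
$$
\alc=\{\tau\in\lt\,:\,\langle\alpha,\tau\rangle\ge0\ \ \forall\alpha\in\Delta,\quad\langle\theta,\tau\rangle\le1\}
$$
with the set of conjugacy classes of $K$. The reflections in the walls of $\alc$ generate the affine Weyl group $\Waff$, with length function $\ell$.

\medskip\noindent{\bf The polytope.}
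Fix $n\ge3$. Let $\poly_K$ be the set of $\tau=(\tau_1,\dots,\tau_n)\in\alc^n$ for which the equation $k_1\cdots k_n=1$ has a solution with $k_i$ conjugate to $\ee(\tau_i)$. It is a convex polytope \cite{MW}.

\subsection{Quantum cohomology of $G/P$}

For $\beta\in\Delta$, let $P_\beta$ be the corresponding maximal standard parabolic subgroup and $\varpi_\beta$ the fundamental weight. A {\it datum} is a tuple $D=(\beta,w_1,\dots,w_n,d)$ with $w_i\in W/W_{P_\beta}$ and $d\in\ZZ$. It is determined by the affine function
$$
f_D(\mu)=\sum_{i=1}^n\langle w_i\varpi_\beta,\mu_i\rangle-d,\qquad\mu\in\lt^n .
$$
The group $\Waff^n$ acts on $\lt^n$, and on data by the rule $f_{yD}(y\mu)=f_D(\mu)$.

Fix distinct points $p_1,\dots,p_n\in\PP^1$. The Gromov--Witten invariant $GW(D)$ counts the maps $\PP^1\to G/P_\beta$ of degree $d$ that send each $p_i$ to a general translate of $Bw_iP_\beta/P_\beta$. It is $0$ if there are infinitely many. If $\sigma_w$ denotes the class of $\overline{BwP_\beta/P_\beta}$, then $GW(D)$ is the coefficient of $q^d[{\rm pt}]$ in the quantum product $\sigma_{w_1}\star\cdots\star\sigma_{w_n}$ (see \cite{FP,TW}).

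For $j\geq1$, let $\Phi_j$ be the set of roots in which $\beta$ has coefficient $j$, and put
$$
\chi_j(D)=\sum_{\alpha\in\Phi_j}\big(d\langle\alpha,\beta^\vee\rangle+1\big)-\sum_{i=1}^n\sharp\{\alpha\in\Phi_j:w_i\alpha>0\}.
$$
If $GW(D)\ne0$ then $\sum_j\chi_j(D)=0$. If moreover every $\chi_j(D)$ vanishes, $D$ is called {\it Levi-movable}. For $SU(N)$ only $j=1$ occurs, so this extra condition is automatic.

\subsection{The known inequalities}

Only finitely many data have $GW(D)\neq0$. We consider the polyhedron that they define in the whole of $\lt^n$:
$$
\widetilde\poly_K=\{\mu\in\lt^n\,:\,f_D(\mu)\le0\ \text{ whenever }GW(D)\ne0\}.
$$
Agnihotri--Woodward \cite{AW} and Belkale \cite{Be} for $SU(N)$, and Teleman--Woodward \cite{TW} in general, proved that $\poly_K=\widetilde\poly_K\cap\alc^n$. By \cite{Be,TW}, the data with $GW(D)=1$ suffice. The best known description is the following.

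\begin{theo}[Ressayre \cite{Re} for $n=3$, Belkale--Kumar \cite{BK}]\label{th:known}
A point $\tau\in\alc^n$ lies in $\poly_K$ if and only if $f_D(\tau)\le0$ for all Levi-movable data $D$ with $GW(D)=1$.
\end{theo}

None of these inequalities can be removed \cite{BK}. We strengthen the theorem by asking for more than one solution.

\subsection{Families of solutions}

{\bf Solutions.} We normalize $k_1=\ee(\tau_1)$ and record an eigenflag for each of the other factors. With $g_1=1$, set
$$
R_\tau=\Big\{(g_2T_K,\dots,g_nT_K)\in(K/T_K)^{n-1}\,:\,\prod_{i=1}^ng_i\ee(\tau_i)g_i^{-1}=1\Big\}.
$$
Thus $R_\tau\ne\emptyset$ if and only if $\tau\in\poly_K$. If $\tau$ is interior to $\alc^n$, then $R_\tau/T_K$ is the moduli space of solutions up to conjugacy.

\medskip\noindent{\bf Solutions up to homotopy.}
The set $R_\tau$ is a fibre of a product map $(K/T_K)^{n-1}\to K$. A point of the homotopy fibre is a tuple together with a path from $1$ to its product. Shrinking $\tau$ to $0$ identifies the homotopy fibre with $(K/T_K)^{n-2}\times LK/T_K$, where $LK$ is the loop group. This space is homotopy equivalent \cite{PS} to the ind-variety
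$$
\XX=(G/B)^{n-2}\times\Fl,\qquad\Fl=G(\CC((z)))/I,
$$
where $I$ is the Iwahori subgroup attached to $B$. In these terms the inclusion of the fibre is
$$
\iota_\tau(g)=(g_2T_K,\dots,g_{n-1}T_K,\gamma g_nT_K),\qquad
\gamma(e^{2\pi\sqrt{-1}\,t})=\prod_{i=1}^ng_i\ee(t\tau_i)g_i^{-1}\quad(0\le t\le1).
$$

A continuous map $Y\to\XX$ is {\it solvable for $\tau$} if it factors through $\iota_\tau$ up to homotopy. In other words, a family of tuples with null-homotopic product is solvable if it can be deformed, within the given classes, until the product is identically $1$. Our question is:
\begin{center}
Which families are solvable for $\tau$?
\end{center}

\subsection{Our main result}

The Schubert varieties $X_y\subset\XX$ are indexed by the elements $y$ of the subgroup $\cW=\{1\}\times W^{n-2}\times\Waff$ of $\Waff^n$. Their classes form a basis of $H_*(\XX)$. All homology and cohomology groups have rational coefficients.

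\begin{theo}\label{th:main}
Let $\tau\in\alc^n$. Let $Y\subset\XX$ be an irreducible projective subvariety, with class $[Y]=\sum_y m_y[X_y]$. The following are equivalent.
\begin{enumerate}
\item[(i)] The inclusion of $Y$ is solvable for $\tau$.
\item[(ii)] The class $[Y]$ lies in the image of $H_*(R_\tau)$.
\item[(iii)] For every $y$ with $m_y\ne0$, the point $y\tau$ lies in $\widetilde\poly_K$.
\item[(iv)] For every $y$ with $m_y\neq0$, we have $f_D(y\tau)\le0$ for all data $D$ such that
$$
GW(D)\ne0\quad(GW(D)=1\text{ if }y=1)\qquad\text{and}\qquad\chi_j(y^{-1}D)\le0\ \text{ for all }j.
$$
\end{enumerate}
\end{theo}

When $Y$ is a point, the equivalence of (i) and (iv) is Theorem~\ref{th:known}, since $\sum_j\chi_j(D)=0$. In general the theorem gives a meaning to the inequalities outside the alcove.

The condition $GW(D)=1$ cannot be kept for families. Let $\tau^0\in\lt$ correspond to $\rho/g^*$ under the invariant form with $(\theta,\theta)=2$. Here $\rho$ is the half sum of the positive roots and $g^*$ is the dual Coxeter number. The point $\tau^0$ is interior to $\alc$.

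\begin{theo}\label{th:irr}
Let $U\subset\alc$ be a small enough neighbourhood of $\tau^0$. Let $\tau$ range over $U^{n-1}\times\alc$ and $y$ over $\{1\}^{n-1}\times\Waff$.
\begin{enumerate}
\item The variety $X_y$ is solvable for $\tau$ if and only if $f_D(y\tau)\le0$ for all Levi-movable $D$.
\item For each Levi-movable $D$, there are such $\tau$ and $y$ for which $D$ is the only datum with $GW(D)\ne0$ and $f_D(y\tau)>0$.
\end{enumerate}
In particular, for $K=SU(N)$, no inequality can be removed from the definition of $\widetilde\poly_K$ in Theorem~\ref{th:main}(iii).
\end{theo}

For other groups, and classes far from $\tau^0$, we do not determine the minimal list. Section~\ref{sec:ex} shows that it can be larger than the Levi-movable list and smaller than the full list.

\subsection{The topology of the space of solutions}

The same inequalities control all continuous families of small dimension. Put
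$$
c(\tau)=\min\{\ell(y)\,:\,y\in\Waff,\ (\tau_1,\dots,\tau_{n-1},y\tau_n)\notin\widetilde\poly_K\}.
$$

\begin{theo}\label{th:conn}
Let $\tau\in\alc^n$. Every map to $\XX$ from a CW complex of dimension less than $2c(\tau)$ is solvable for $\tau$, and some Schubert variety of real dimension $2c(\tau)$ is not. The number $c(\tau)$ is the codimension of the unstable locus in the stack of parabolic $G$-bundles on $\PP^1$ with full flags and weights $\tau$.
\end{theo}

Finally we list all cohomological obstructions. For $x=(w_1,\dots,w_n,h)\in W^n\times Q^\vee$, put
$$
\xi_x(\mu)=\sum_iw_i^{-1}\mu_i-h,\qquad k(x)=(n-1)\dim G/B-\sum_i\ell(w_i)-2\langle\rho,h\rangle .
$$
Let $\Waff^n$ act by $\xi_{yx}(y\mu)=\xi_x(\mu)$, and set $S=H_T^*({\rm pt})$. Evaluation at the $p_i$ pushes the space of maps $\PP^1\to G/B$ of degree $h$ forward to a cycle $V_h$ in $(G/B)^n$. Let $GW^T(x)\in S$ be the $T$-equivariant integral of $\sigma_{w_1}\times\cdots\times\sigma_{w_n}$ over $V_h$. It has degree $2k(x)$. For $n=3$ it is an equivariant Gromov--Witten invariant of $G/B$, computable by \cite{Mi}. Let $(\varepsilon^y)_{y\in\cW}$ be the $S$-basis of $H_T^*(\XX)$ dual to the Schubert varieties \cite{Ku}, and form the finite sum
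\begin{equation}\label{eq:H}
\cH(x)=\sum_{y\in\cW,\ k(yx)=k(x)-\ell(y)}GW^T(yx)\,\varepsilon^y .
\end{equation}

\begin{theo}\label{th:ring}
Let $\tau\in\alc^n$. The ring map $\iota_\tau^*:H_T^*(\XX)\to H^*_{T_K}(R_\tau)$ is onto. Its kernel is the $S$-span of the classes $\cH(x)$ for which $\langle\varpi_\beta,\xi_x(\tau)\rangle>0$ for some $\beta\in\Delta$.
\end{theo}

So each violated inequality gives a relation, and these generate all relations. In degree $0$ the theorem is again a criterion for $R_\tau$ to be nonempty.

\subsection{Comparison with earlier work}

We use the Harder--Narasimhan stratification as in \cite{AB,TW,Re,BK}. The surjectivity in Theorem~\ref{th:ring} is a case of Kirwan surjectivity for loop groups \cite{BTW,Wo}; the point of that theorem is the description of the kernel. Complete sets of Mumford relations are known for parabolic vector bundles \cite{EK}. See \cite{St,KM} for rank two on the sphere.

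For subgroups acting on a flag variety, which includes the additive Horn problem, Sepp\"anen and Tsanov \cite{ST} describe the weights whose unstable locus has at least a given codimension. Their inequalities are indexed by dimension conditions on saturations of Schubert cells. The step from codimension to connectivity is standard in gauge theory; see \cite{Ram}.

The action of the affine Weyl group on Schubert data goes back to Peterson (see \cite{LS}). Belkale and Kiers \cite{BKi} express classes of divisors on the moduli stack by Gromov--Witten invariants, and formula \eqref{eq:H} is an analogue in all codimensions. The main new step is Proposition~\ref{prop:degree}, which computes the largest parabolic degree along a Schubert variety.

\section{Notation}

\subsection{Notation on the group $G$}

We identify $\lt$ with its dual by the form above. Then
\begin{equation}\label{eq:killing}
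\sum_{\alpha>0}\langle\alpha,a\rangle\langle\alpha,b\rangle=g^*(a,b)\qquad(a,b\in\lt).
\end{equation}
For a standard parabolic subgroup $P$, let $L\supset T$ be its Levi subgroup, $\Delta_P$ the set of simple roots of $L$, and $\Phi(G/P)$ the set of roots of the unipotent radical. Let $\lt_P\subset\lt$ be the common kernel of the elements of $\Delta_P$.

\begin{lemma}\label{lem:max}
Let $v\in\lt$. Assume that $\langle\alpha,v\rangle>0$ for $\alpha\in\Delta_P$ and that $\langle\varpi_\gamma,v\rangle\ge0$ for $\gamma\notin\Delta_P$. Then $\langle\varpi_\alpha,v\rangle>0$ for $\alpha\in\Delta_P$.
\end{lemma}

\begin{proof}
Put $v'=\sum_{\alpha\in\Delta_P}\langle\varpi_\alpha,v\rangle\alpha^\vee$. For $\alpha\in\Delta_P$ we have $\langle\alpha,v'\rangle\ge\langle\alpha,v\rangle>0$. The inverse Cartan matrix of $L$ has nonnegative entries and positive diagonal.
\end{proof}

\subsection{Types}

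A {\it $P$-type} is an element $C=(w_1,\dots,w_n,h)$ of $(W/W_P)^n\times Q^\vee/Q_L^\vee$. Let $\xi_C(\mu)$ be the orthogonal projection of $\sum_iw_i^{-1}\mu_i-h$ on $\lt_P$. The group $\Waff^n$ acts on $P$-types by $\xi_{yC}(y\mu)=\xi_C(\mu)$. The $P_\beta$-types are the data, with $h=d\beta^\vee$ and $f_D=\langle\varpi_\beta,\xi_D\rangle$. The $B$-types are the tuples $x$ above.

For a linear form $\nu$ on $\lt_P$, let $\Phi_\nu$ be the set of roots in $\Phi(G/P)$ that restrict to $\nu$. Set
$$
\chi_\nu(C)=\sum_{\alpha\in\Phi_\nu}\big(\langle\alpha,h\rangle+1\big)-\sum_i\sharp\{\alpha\in\Phi_\nu:w_i\alpha>0\},\qquad k(C)=-\sum_\nu\chi_\nu(C).
$$
If $P\subset P_\beta$, then $C$ has an image $D$ among the $P_\beta$-types, and each $\chi_j(D)$ is a sum of numbers $\chi_\nu(C)$.

\section{Flagged bundles}

\subsection{The moduli stack}

Let $\cM$ be the stack of $G$-bundles $E$ on $\PP^1$ with a flag in $E_{p_i}/B$ for each $i$. It is smooth and irreducible, and the trivial bundles form the open substack $[(G/B)^n/G]$. It is exhausted by open quotient substacks whose complements have arbitrarily large codimension. Hence cycle classes, Gysin sequences and general position arguments are available as on a smooth variety.

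Let $z$ be a coordinate on $\PP^1$ vanishing at $p_n$. By uniformization \cite{LaS,Te}, $\cM$ is the quotient of $\XX$ by the group $\{g\in G(\CC[z^{-1}]):g(p_1)\in B\}$, which contracts onto $T$. Let $\cM^\sharp\to\cM$ be the $T$-torsor defined by the first flag. Then $\XX\to\cM^\sharp$ is a weak homotopy equivalence, and $H^*(\cM)=H_T^*(\XX)$. We write $o$ for the base point of $\XX$. It is the trivial bundle with all flags equal to $B$.

\subsection{Parabolic reductions}

A reduction $\psi:\PP^1\to E/P$ has {\it type} $C$ if the following two conditions hold. For each $i$, the pair formed by the flag and $\psi(p_i)$ lies in the $G$-orbit of $(B,w_iP)$. For each character $\lambda$ of $P$, the line bundle associated with $-\lambda$ has degree $\langle\lambda,h\rangle$.

Flagged bundles with a reduction of type $C$ form a smooth irreducible stack $\Omega(C)$. Let $\eta_C:\Omega(C)\to\cM$ be the forgetful map and $Z_C$ the closure of its image. We recall two facts from \cite[\S3]{BK}.

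First, passing to the Levi quotient maps $\Omega(C)$ to the stack $\cM_L$ of flagged $L$-bundles of degree $h$. Extension of structure group gives a section of this map. A central one parameter subgroup of $L$ contracts $\Omega(C)$ onto the section, so both maps are homotopy equivalences.

Second, let $\cK$ be the sheaf of sections of the bundle with fibre $\lg/\mathfrak p$ that are tangent to the Schubert cell at each $p_i$. The relative tangent complex of $\eta_C$ is $R\Gamma(\PP^1,\cK)$. On the section just defined, $\cK=\bigoplus_\nu\cK_\nu$, and $\cK_\nu$ has Euler characteristic $\chi_\nu(C)$. In particular $\dim\Omega(C)=\dim\cM-k(C)$. If $P$ is maximal, then at every point and for every $r$ the sheaf $\cK$ has a quotient of Euler characteristic $\sum_{j\ge r}\chi_j$.

We call $C$ {\it generic} if $Z_C=\cM$. A datum $D$ satisfies $GW(D)\ne0$ if and only if it is generic and $k(D)=0$. In that case $GW(D)$ is the degree of $\eta_D$.

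\subsection{Hecke modifications}

Let $s$ be a simple reflection of $\Waff^n$, belonging to the $i$th factor. Let $a_s$ be its affine root, namely $\langle\alpha,\mu_i\rangle$ for some $\alpha\in\Delta$, or $1-\langle\theta,\mu_i\rangle$. Its linear part is a root $\bar a_s$. Enlarging the Iwahori subgroup at $p_i$ to the corresponding minimal parahoric subgroup gives a $\PP^1$-fibration $\pi_s:\cM\to\cM_s$. The bundles in one fibre are identified away from $p_i$, so a reduction of one of them is a reduction of all of them. We say that $s$ {\it raises} $C$ if $w_i^{-1}\bar a_s\in\Phi(G/P)$.

\begin{lemma}\label{lem:hecke}
Let $E$ have a reduction $\psi$ of type $C$. Exactly one of the following holds.
\begin{enumerate}
\item The root $w_i^{-1}\bar a_s$ is a root of $L$. Then $sC=C$, and $\psi$ has type $C$ on the whole fibre of $\pi_s$ through $E$.
\item The reflection $s$ raises $C$. Then $\psi$ has type $sC$ at all other points of that fibre, and $k(sC)=k(C)-1$. If $C$ is a datum, then $f_C\ge f_{sC}$ on the half-space $a_s\ge0$.
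\item The reflection $s$ raises $sC$. Then $\psi$ has type $sC$ at one point of the fibre and type $C$ at the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a local coordinate $z$ at $p_i$. Trivialize $E$ on the formal disc so that the flag is $B$ and $\psi$ is the constant section $w_iP$. The fibre is then the flag variety of the subgroup $SL_2\subset G(\CC((z)))$ attached to $a_s$. In the first case this subgroup lies in the loop group of the derived group of $w_iLw_i^{-1}$, so it changes neither position nor degree.

Otherwise, one of its two root subgroups lies in the loop group of the unipotent radical of $w_iPw_i^{-1}$. This root subgroup preserves the type. It fixes one of the points $I$ and $\dot sI$ and is transitive on the complement of that point. The fixed point is $I$ exactly when $s$ raises $C$. At $\dot sI$, the position $w_i$ is multiplied by the linear part of $s$. The degree $h$ changes only when $\bar a_s=-\theta$. Then $\dot s=z^{-\theta^\vee}\dot s_\theta$, and $h$ becomes $h-w_i^{-1}\theta^\vee$. So the type at $\dot sI$ is $sC$.

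In the second case, it follows that $\Omega(sC)$ is the complement of a section in the $\PP^1$-bundle $\Omega(C)\times_{\cM_s}\cM$ over $\Omega(C)$. This gives the value of $k(sC)$. Finally $f_C-f_{sC}=\langle w_i\varpi_\beta,\bar a_s^\vee\rangle\,a_s$, and the coefficient is positive.
\end{proof}

Put $s*C=sC$ if $s$ raises $C$, and $s*C=C$ otherwise. As $\pi_s$ is proper, the lemma gives $\pi_s^{-1}\pi_s(Z_C)=Z_{s*C}$.

For $y\in\cW$, fix a reduced word $y=s_1\cdots s_m$ and put $y*C=s_1*(\cdots(s_m*C)\cdots)$. Let $X_y(E)$ be the set of flagged bundles reached from $E$ by moving successively in fibres of $\pi_{s_1},\dots,\pi_{s_m}$. Then
\begin{equation}\label{eq:sweep}
X_y(E)\cap Z_C\ne\emptyset\iff E\in Z_{y*C}.
\end{equation}
The group $\bG=G^{n-2}\times G(\CC[[z]])$ acts on $\XX$. By the Bott--Samelson resolution, the image of $gX_y$ in $\cM$ is $X_y(go)$ for all $g\in\bG$.

\section{Semistability}

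A flagged bundle is {\it $\tau$-semistable} if $f_D(\tau)\le0$ whenever it has a reduction of type $D$. Let $\cM^{ss}$ be the semistable locus. The hyperplanes $f_D=0$, for all data $D$, and the walls of $\alc^n$ cut $\alc^n$ into finitely many relatively open rational cells. The locus $\cM^{ss}$ depends only on the cell of $\tau$.

\subsection{Canonical reduction}\label{sec:can}

Let $\tau$ be rational, and choose $N$ with $N\tau_i\in Q^\vee$ for all $i$. Let $\Sigma\to\PP^1$ be a Galois cover with group $\Gamma$, ramified exactly over the $p_i$, with index $N$. Pull a flagged bundle back to $\Sigma$. Modify it above each $p_i$ by the cocharacter $-N\tau_i$, in a trivialization adapted to the flag. The result is a $\Gamma$-equivariant bundle of local type $\tau$.

By \cite[\S2]{TW}, and by \cite{BS} for the whole closed alcove, this identifies $\cM$ with the stack of such equivariant bundles, equipped for each $i$ with a Borel subgroup of the centralizer of the local monodromy. Reductions of type $D$ correspond to invariant reductions of degree $|\Gamma|f_D(\tau)$ for the character $\varpi_\beta$.

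Call a $P$-type $C$ {\it canonical} if $\langle\beta,\xi_C(\tau)\rangle>0$ for all $\beta\notin\Delta_P$. Take the $w_i$ of minimal length in their cosets. Let $\cS_C\subset\Omega(C)$ be the open substack where the flagged $L$-bundle is semistable for the weights $w_i^{-1}\tau_i$. We need Harder--Narasimhan theory in the following form.

\begin{prop}\label{prop:HN}
Let $\tau\in\alc^n$ be rational, and let $C$ run over the canonical types with $\cS_C\ne\emptyset$.
\begin{enumerate}
\item The maps $\eta_C$ embed the $\cS_C$ as locally closed substacks that partition $\cM$. The stratum with $P=G$ is $\cM^{ss}$. The strata can be numbered, starting with $\cM^{ss}$, so that all initial unions are open and the codimensions tend to infinity.
\item If $E\in\cS_C$, every reduction of $E$ to $P_\beta$, of type $D$, satisfies $f_D(\tau)\le\langle\varpi_\beta,\xi_C(\tau)\rangle$. For $\beta\notin\Delta_P$, equality holds exactly for the reduction induced by the one of type $C$.
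\item We have $\chi_\nu(C)\le0$ for all $\nu$.
\end{enumerate}
The first assertion also holds for the stacks $\cM_L$.
\end{prop}

\begin{proof}
A bundle on $\Sigma$ with reductive structure group has a unique canonical reduction. In characteristic zero, the stacks of canonical reductions of given degree embed as the strata of a stratification with the listed properties \cite[\S10]{AB}, \cite{Beh}. By uniqueness the canonical reduction is $\Gamma$-invariant. So we may pass to equivariant bundles and pull back to $\cM$. We then subdivide by the Bruhat position of the additional Borel subgroups. This gives the first assertion.

For the second, use the vector bundle on $\Sigma$ associated with the representation of highest weight $\varpi_\beta$. The weights of $\xi_C(\tau)$ on this representation define its Harder--Narasimhan filtration. So its largest slope is $|\Gamma|\langle\varpi_\beta,\xi_C(\tau)\rangle$. If $\beta\notin\Delta_P$, the first step of the filtration is the highest weight line. A reduction to $P_\beta$ is determined by the line subbundle it defines, and the assertion follows.

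Since $\eta_C$ is an immersion on $\cS_C$, we have $H^0(\cK)=0$ there. Applying this to a bundle induced from $L$ gives the third assertion.
\end{proof}

\subsection{Relation with the solutions}

We use the following homotopy version of the Mehta--Seshadri theorem.

\begin{prop}\label{prop:MS}
Let $\tau\in\alc^n$. Up to weak homotopy equivalence, the map induced by $\iota_\tau$ on Borel constructions is the inclusion $\cM^{ss}\subset\cM$. The map $\iota_\tau$ itself is the pullback of this inclusion to $\cM^\sharp$.
\end{prop}

\begin{proof}
The second statement follows from the first by taking homotopy fibres over $BT$. For the first, we replace $R_\tau$ by the $K$-space $K\times_{T_K}R_\tau$, in which $g_1$ is arbitrary.

Assume first that $\tau$ is rational. As in \cite{AB}, the homotopy type of the stack of equivariant bundles on $\Sigma$ is the Borel construction of the gauge group on the space of invariant connections. The Yang--Mills flow is a gauge equivariant deformation retraction of the semistable connections onto the flat ones \cite{Da,Ra}. This statement passes from unitary groups to $K$ through a faithful representation, and the flow commutes with $\Gamma$. Flat invariant connections, with the additional Borel subgroups and modulo gauge, form the quotient of $K\times_{T_K}R_\tau$ by $K$.

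To identify the map to $\cM$, cut $\PP^1$ along arcs from the $p_i$ to a base point. Near $p_i$, the flagged bundle attached to a solution has the frame $g_iz^{\tau_i}g_i^{-1}$ with respect to a flat frame. These frames extend to a continuous trivialization off the base point, in which the flags are the $g_iB$. The transition function to the flat frame at the base point is the concatenation of the paths $k_1\cdots k_{i-1}g_i\ee(t\tau_i)g_i^{-1}$. It is naturally homotopic to $\gamma$, so the map is $\iota_\tau$.

For arbitrary $\tau$, it is enough to show that the solution sets are $K$-equivariantly isotopic along a segment in a cell. The centralizers $K_i$ of the $\ee(\tau_i)$ are constant on the cell. Put $M=\prod_iK/K_i$. Near the solution set, the logarithm $\Psi_\tau$ of the product is a moment map for a symplectic form on $M$, which depends smoothly on $\tau$ \cite{AMM}.

Let $u\in M$ be a solution for some $\tau'$, with stabilizer $H$, and let $\zeta\in\lh^H$. After conjugation we may assume that $\zeta$ is dominant. The factors of $u$ lie in the centralizer of $\zeta$. If $\langle\beta,\zeta\rangle>0$, then $\varpi_\beta$ is a character of this centralizer. Its value on the product is $\exp(2\pi\sqrt{-1}\sum_i\langle w_i\varpi_\beta,\tau_i\rangle)$, for some fixed $w_i$. This value is $1$ at $\tau'$, hence on the whole cell. Therefore $\langle\Psi_\tau,\zeta\rangle$ vanishes at $u$, and so it vanishes on $M^H$ near $u$.

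The remaining component of $\Psi_{\tau'}$ on $M^H$, with values in $(\lh^\perp)^H$, is a submersion at $u$. So $u$ extends to a smooth path of solutions with stabilizer $H$. Apply the local normal form for moment maps \cite{SL} along this path; its proof by Moser's method allows a parameter. We obtain, near the orbit of $u$, an invariant vector field that lifts the direction of the segment and annihilates $\Psi$. A partition of unity glues these fields. The resulting flow gives the isotopy, and an invariant connection on $(K/T_K)^n\to M$ lifts it to the eigenflags.
\end{proof}

\section{Gromov--Witten invariants and Schubert varieties}

\subsection{Generic data}

For $\mu\in\lt^n$, let $m_\beta(\mu)$ be the maximum of $f_D(\mu)$ over the $P_\beta$-types $D$ with $GW(D)\ne0$.

\begin{lemma}\label{lem:generic}
If $D$ is a generic $P_\beta$-type and $\mu_1\in\alc$, then $f_D(\mu)\le m_\beta(\mu)$.
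\end{lemma}

\begin{proof}
Put $r=-k(D)$. By Kleiman's theorem, the maps of degree $d$ that satisfy the $n$ general Schubert conditions form a nonempty variety of pure dimension $r$. If $r>0$, evaluation at a general new point is not constant on this variety. The Schubert divisor is ample, so the image meets a general translate of its open cell. After $r$ such steps, we find that $q^d[{\rm pt}]$ occurs in
$$
(\sigma_{w_1}\star\sigma_{\rm div}^{\star r})\star\sigma_{w_2}\star\cdots\star\sigma_{w_n},
$$
where $\sigma_{\rm div}$ is the class of the divisor. So some term $q^b\sigma_{w'}$ of the first factor gives a datum $D'=(\beta,w',w_2,\dots,w_n,d-b)$ with $GW(D')\ne0$. We must check that $\langle w'\varpi_\beta,\mu_1\rangle+b\ge\langle w_1\varpi_\beta,\mu_1\rangle$.

By induction on $r$ it suffices to treat a term $q^b\sigma_{w'}$ of $\sigma_w\star\sigma_{\rm div}$. The quantum Chevalley formula \cite{FW} leaves two cases. Either $b=0$ and $w'<w$ in the Bruhat order, and the inequality holds because $\mu_1$ is dominant. Or $w'=ws_\alpha$ and $b=\langle\varpi_\beta,\alpha^\vee\rangle>0$ for a positive root $\alpha$. Then the difference of the two sides is $b\,(1-\langle w\alpha,\mu_1\rangle)\ge0$.
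\end{proof}

\subsection{The largest degree along a Schubert variety}

We call $E\in\cM$ {\it very general} if it lies in no $Z_D\neq\cM$, lies in the image of $\eta_D$ for every generic $D$, and has exactly $GW(D)$ reductions of type $D$ whenever $GW(D)\ne0$. This excludes countably many proper closed substacks.

\begin{prop}\label{prop:degree}
Let $E$ be very general, $y\in\cW$, $\tau\in\alc^n$ and $\beta\in\Delta$.
\begin{enumerate}
\item If $GW(D)\ne0$, some member of $X_y(E)$ has a reduction of type $y^{-1}D$.
\item The maximum of $f_{D'}(\tau)$, over the types $D'$ of reductions to $P_\beta$ of members of $X_y(E)$, is $m_\beta(y\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with a reduction of $E$ of type $D$, and write $y=s_1\cdots s_m$. By Lemma~\ref{lem:hecke} we can move in the successive fibres so that the type becomes $s_1D$, then $s_2s_1D$, and finally $y^{-1}D$. This proves the first assertion. Since $f_{y^{-1}D}(\tau)=f_D(y\tau)$, the maximum is at least $m_\beta(y\tau)$.

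Conversely, suppose that a member of $X_y(E)$ has a reduction of type $D'$. By \eqref{eq:sweep}, $E$ lies in $Z_{y*D'}$, so $y*D'$ is generic. We claim that
$$
f_{y*D'}(y\tau)\ge f_{D'}(\tau).
$$
Write $y=sy'$ with $s=s_1$. Put $\mu=y'\tau$ and $D''=y'*D'$. By induction $f_{D''}(\mu)\ge f_{D'}(\tau)$. Since $\ell(y)>\ell(y')$, we have $a_s(\mu)\ge0$. If $s*D''=sD''$, then $f_{s*D''}(s\mu)=f_{D''}(\mu)$. Otherwise $s*D''=D''$ and $s$ raises $sD''$. Then Lemma~\ref{lem:hecke} gives $f_{D''}(s\mu)=f_{sD''}(\mu)\ge f_{D''}(\mu)$. This proves the claim.

The first coordinate of $y\tau$ is $\tau_1\in\alc$. So Lemma~\ref{lem:generic} gives $f_{D'}(\tau)\le m_\beta(y\tau)$.
\end{proof}

\section{Description of the solvable families}

\subsection{General translates}

The group $\bG$ is connected. It acts on any projective subvariety of $\XX$, and on all its translates, through a finite dimensional algebraic quotient.

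\begin{lemma}\label{lem:move}
Let $Y\subset\XX$ be an irreducible projective subvariety. Let $Z\subset\cM$ be an irreducible closed substack of codimension $k$. For general $g\in\bG$, the preimage of $Z$ in $gY$ is empty or of pure codimension $k$. The class $[Z]\cap[Y]\in H_*(\XX)$ is effective, and it vanishes if and only if this preimage is empty.
\end{lemma}

\begin{proof}
Embed $\lg[z^{-1}]$ in $\lg^{n-1}\oplus\lg((z))$ by evaluation at $p_1,\dots,p_{n-1}$ and expansion at $p_n$. It is complementary to $0\oplus\lg^{n-2}\oplus\lg[[z]]$. Hence the map $\bG\to\cM$, $g\mapsto gu$, is smooth for every $u\in\XX$. So $\bG\times Y\to\cM$ is flat, and the preimage of $Z$ has pure codimension $k$. Its general fibre over $\bG$ has the stated dimension, and the fundamental cycle of this fibre represents $[Z]\cap[gY]=[Z]\cap[Y]$. A nonzero effective cycle has positive degree for an ample class on $\XX$.
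\end{proof}

Taking $u=o$ in this proof shows that $go$ is very general when $g$ is.

\subsection{Proof of Theorem~\ref{th:main}}

Consider a fifth condition:
\begin{enumerate}
\item[(v)] $[Z]\cap[Y]=0$ for every irreducible component $Z$ of $\cM-\cM^{ss}$.
\end{enumerate}
Clearly (i) implies (ii). By Proposition~\ref{prop:MS}, $\iota_\tau^*[Z]=0$ for every such $Z$. So (ii) implies (v), by the projection formula.

Only finitely many components $Z$ meet the image of $\bG\times Y$. By Lemma~\ref{lem:move}, condition (v) therefore says that a general translate $gY$ consists of semistable bundles. Such a translate is homotopic to $Y$, and it is solvable by Proposition~\ref{prop:MS}. So (i), (ii) and (v) are equivalent.

The coefficients $m_y$ are nonnegative, because the Schubert cells are the orbits of a connected solvable group \cite{FMSS}. The classes $[Z]\cap[X_y]$ are effective. Hence (v) holds for $Y$ if and only if it holds for every $X_y$ with $m_y\ne0$. For $X_y$, it says that all members of $X_y(E)$ are semistable when $E$ is very general. By Proposition~\ref{prop:degree}, this means that $m_\beta(y\tau)\le0$ for all $\beta$, that is, $y\tau\in\widetilde\poly_K$. So (v) is equivalent to (iii).

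It remains to prove that (iv) implies (iii). Fix $y$ and set
$$
m=\max_{\beta\in\Delta}\frac{m_\beta(y\tau)}{\langle\varpi_\beta,\tau^0\rangle}.
$$
We show that if $m>0$, then the maximum is attained by a datum listed in (iv). This list is finite and does not depend on $\tau$. By continuity we may therefore assume that $\tau$ is rational.

Let $D$ be a $P_\beta$-type with $GW(D)\neq0$ and $f_D(y\tau)=m\langle\varpi_\beta,\tau^0\rangle$. Let $E$ be very general. By Proposition~\ref{prop:degree}, some $E'\in X_y(E)$ has a reduction $\psi$ of type $y^{-1}D$. Let $\cS_C$ be the stratum of $E'$, with parabolic subgroup $P$, and put $v=m\tau^0-\xi_C(\tau)$.

For $\alpha\in\Delta_P$ we have $\langle\alpha,v\rangle=m\langle\alpha,\tau^0\rangle>0$. For $\gamma\notin\Delta_P$, apply Proposition~\ref{prop:degree} to the reduction of $E'$ to $P_\gamma$ induced by the canonical one. This gives $\langle\varpi_\gamma,v\rangle\ge0$. By Lemma~\ref{lem:max}, $\langle\varpi_\alpha,v\rangle>0$ for all $\alpha\in\Delta_P$.

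On the other hand, Proposition~\ref{prop:HN}(2), applied to $\psi$, gives $\langle\varpi_\beta,v\rangle\le0$. Hence $\beta\notin\Delta_P$ and $\langle\varpi_\beta,v\rangle=0$. By the equality case, $\psi$ is induced by the canonical reduction. So $y^{-1}D$ is the image of $C$, and Proposition~\ref{prop:HN}(3) gives $\chi_j(y^{-1}D)\le0$ for all $j$. If $y=1$, then $E'=E$, and the equality case shows that $E$ has only one reduction of type $D$. Thus $GW(D)=1$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:irr}}

Let $GW(D)\ne0$ and set $A(D)=\sum_jj\,\chi_j(D)$. We first recall an inequality of Belkale and Kumar \cite[\S3]{BK}. The map $\eta_D$ is generically \'etale, so $H^1(\cK)=0$ at a general point of $\Omega(D)$. The same holds for the quotients of $\cK$, whence $\sum_{j\ge r}\chi_j(D)\ge0$ for every $r$. Summing over $r$ shows that $A(D)\ge0$, with equality exactly when $D$ is Levi-movable.

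The sum of the positive roots $\alpha$ with $w\alpha>0$ is $\rho+w^{-1}\rho$. Together with \eqref{eq:killing}, this gives
\begin{equation}\label{eq:slack}
f_D(\tau^0,\dots,\tau^0)=-(n-2)\langle\varpi_\beta,\tau^0\rangle-\frac{(\beta,\beta)}{2g^*}A(D).
\end{equation}

Let $w_0$ be the longest element of $W$, and put $D^0=(\beta,w_0,\dots,w_0,w_0w_n,w_n,0)$. By Poincar\'e duality, $GW(D^0)=1$. Since $w_0\tau^0=-\tau^0$, equation \eqref{eq:slack} shows that $D^0$ is Levi-movable. The function $f_{D^0}-f_D$ does not depend on $\mu_n$. If $D$ is not Levi-movable, this function is positive at $(\tau^0,\dots,\tau^0)$, hence on $U^{n-1}\times\lt$ for small $U$. The first assertion now follows from Theorem~\ref{th:main}.

Next let $D$ be Levi-movable. Define $t>0$ by $t(\varpi_\beta,\varpi_\beta)=(n-2)\langle\varpi_\beta,\tau^0\rangle$. Write $t=t_1+\cdots+t_n$ with all $t_i>0$, and set
$$
\mu_i=\tau^0+t_i\,w_i\varpi_\beta .
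$$
We take $t_1,\dots,t_{n-1}$ so small that $\mu_1,\dots,\mu_{n-1}\in U$. By \eqref{eq:slack}, $f_D(\mu)=0$.

Let $D'=(\gamma,w'_1,\dots,w'_n,d')$ be another datum with $GW(D')\ne0$. Put $v=(n-2)\tau^0-t\varpi_\beta$. Then
$$
f_{D'}(\mu)\le-(n-2)\langle\varpi_\gamma,\tau^0\rangle+\sum_it_i\,(w'_i\varpi_\gamma,w_i\varpi_\beta)\le-\langle\varpi_\gamma,v\rangle .
$$
If $\gamma\ne\beta$, the right side is negative, by Lemma~\ref{lem:max} for $P=P_\beta$. If $\gamma=\beta$, the right side is $0$. In that case $w'_i\ne w_i$ for some $i$, because the $w_i$ determine $d$ through the equation $k(D)=0$. So the second inequality is strict. Thus $f_{D'}(\mu)<0$ in both cases.

After a small increase of $t_n$, the point $\mu$ violates the inequality of $D$ and no other. Finally write $\mu_n=y\tau_n$ with $y\in\Waff$ and $\tau_n\in\alc$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:conn}}

Let $c$ be the codimension of the unstable locus. If $\ell(y)<c$, a general translate of $X_y$ avoids this locus, by Lemma~\ref{lem:move}. So $y\tau\in\widetilde\poly_K$. This shows that $c(\tau)\ge c$.

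Any two flagged bundles are isomorphic over $\PP^1-\{p_n\}$, with their flags. Indeed both bundles are trivial there, and the evaluation map $G(\CC[z^{-1}])\to G^{n-1}$ is onto. So they are joined by a chain of fibres of the maps $\pi_s$ attached to $p_n$. Consequently, for every irreducible closed substack $Z\ne\cM$, there is such an $s$ for which $\pi_s^{-1}\pi_s(Z)$ has codimension one less than $Z$.

Start from a component of codimension $c$ of the unstable locus. After $c$ steps we reach $\cM$. Let $y\in\Waff$ be the Demazure product of the word used, read from the last step to the first. Then $\ell(y)\le c$, and $X_y(E)$ contains an unstable bundle for every $E$. By Proposition~\ref{prop:degree}, $(\tau_1,\dots,\tau_{n-1},y\tau_n)\notin\widetilde\poly_K$. Hence $c(\tau)=\ell(y)=c$, and $X_y$ is not solvable by Theorem~\ref{th:main}.

The stack $\cM^\sharp$ is smooth, and its unstable locus has real codimension $2c$. By general position, any map from a CW complex of smaller dimension can be moved off this locus. Such a map is solvable by Proposition~\ref{prop:MS}.\hfill$\square$

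\subsection{Proof of Theorem~\ref{th:ring}}

We first identify the classes $\cH(x)$.

\begin{lemma}\label{lem:class}
If $\eta_x$ is generically finite onto $Z_x$, then $\cH(x)=\deg(\eta_x)[Z_x]$ in $H^*(\cM)$. Otherwise $\cH(x)=0$.
\end{lemma}

\begin{proof}
Let $\cH'(x)$ be the class described in the statement, and put $\partial_s=\pi_s^*\pi_{s*}$. If $s$ raises $x$, then $\Omega(sx)$ is dense and open in $\Omega(x)\times_{\cM_s}\cM$, so $\partial_s\cH'(x)=\cH'(sx)$. If not, then $Z_x$ is a union of fibres of $\pi_s$, and $\partial_s\cH'(x)=0$.

On $[(G/B)^n/G]$, the class $\cH'(x)$ is the image of $V_h$ under the correspondence $\prod_i\overline{G\cdot(B,w_iB)}$. Its restriction to the $T$-fixed point $o$ is therefore $GW^T(x)$.

Let $y=s_1\cdots s_m$ be reduced. By the Bott--Samelson resolution, the equivariant integral over $X_y$ of a class $\kappa$ is the restriction of $\partial_{s_1}\cdots\partial_{s_m}\kappa$ to $o$. Each simple reflection changes $k$ by $\pm1$. So the integral of $\cH'(x)$ over $X_y$ is $GW^T(yx)$ if $k(yx)=k(x)-m$, and is $0$ otherwise. These are the coefficients in \eqref{eq:H}.
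\end{proof}

By Proposition~\ref{prop:MS}, we have to study the restriction map $H^*(\cM)\to H^*(\cM^{ss})$. We may assume that $\tau$ is rational, since the statement depends only on its cell. If $\langle\varpi_\beta,\xi_x(\tau)\rangle>0$, then $Z_x$ lies in the unstable locus, and $\cH(x)$ is in the kernel.

\medskip\noindent{\bf Surjectivity.}
The normal bundle of $\cS_C$ has fibre $H^1(\cK)$. Restrict it to the bundles induced from $L$. A central one parameter subgroup of $L$ acts trivially on the base and with nonzero weights on the fibres. By \cite[Proposition~13.4]{AB}, the Euler class is not a zero divisor. So the Gysin sequences split, and the restriction map is onto. The same argument for $\cM_L$ shows that $H^*(\Omega(C))\to H^*(\cS_C)$ is onto.

\medskip\noindent{\bf Generators for a stratum.}
Stratify $\cM_L$ for the auxiliary weights $(\tau^0,0,\dots,0)$. We claim that only reductions to the Borel subgroup occur. Let $L'\neq T$ be a Levi subgroup of $L$. By the Birkhoff decomposition, an $L'$-bundle with one flag is induced from a $T$-bundle with a $T$-fixed flag. Its vector $w^{-1}\tau^0-h$ is regular. The reduction to the Borel subgroup of $L'$ that makes this vector dominant is destabilizing. This proves the claim.

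Pulling this stratification back, we partition $\Omega(C)$ into locally closed substacks $\Omega(x)$, for certain $B$-types $x$ with image $C$. Each $\Omega(x)$ has the homotopy type of $BT$, and its cohomology is $S$, acting through the first flag. By the Gysin sequences, the classes of the closures of these $\Omega(x)$ span $H^*(\Omega(C))$ over $S$. Their restrictions span $H^*(\cS_C)$.

If $\Omega(x)$ misses the open set $\cS_C$, its class restricts to zero. Otherwise $\eta_x$ is birational onto its image, since $\eta_C$ embeds $\cS_C$. Then $\cH(x)=[Z_x]$ by Lemma~\ref{lem:class}. If $P\ne G$ and $\beta\notin\Delta_P$, we also have $\langle\varpi_\beta,\xi_x(\tau)\rangle=\langle\varpi_\beta,\xi_C(\tau)\rangle>0$, because $\xi_C(\tau)$ is dominant and nonzero.

\medskip\noindent{\bf The kernel.}
Let $\cM^{ss}=\mathcal U_0\subset\mathcal U_1\subset\cdots$ be the initial unions of strata. Let $\kappa\in H^*(\cM)$ be homogeneous and vanish on $\mathcal U_{m-1}$. On $\mathcal U_m$, it is the Gysin image of a class on $\cS_C=\mathcal U_m-\mathcal U_{m-1}$. By the previous step, it agrees on $\mathcal U_m$ with an $S$-linear combination of classes $\cH(x)$ of the required kind. Subtract this combination and continue with $m+1$. The process stops because the codimensions of the strata tend to infinity.\hfill$\square$

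\subsection{Examples}\label{sec:ex}

{\bf The point $\tau^0$.}
By \eqref{eq:slack} and the data $D^0$, the point $(\tau^0,\dots,\tau^0,\mu)$ lies in $\widetilde\poly_K$ exactly when $\mu-\tau^0$ lies in $(n-2)\,{\rm conv}(W\tau^0)$. So $c(\tau^0,\dots,\tau^0)$ is the smallest length of an element $y\in\Waff$ for which $y\tau^0-\tau^0$ is outside this polytope. For $SU(2)$ it equals $\lfloor n/2\rfloor$.

\medskip\noindent{\bf Levi-movable data do not always suffice.}
Take $G=Sp(4)$ and $n=3$, so that $\alc=\{\frac12\ge a_1\ge a_2\ge0\}$. Let $D$ be the datum of three planes in $\PP^3$, with $d=0$. It has $GW(D)=1$, $\chi_1(D)=-1$ and $\chi_2(D)=1$. The function $-f_D$ is the sum of the three second coordinates.

Consider the point where all $\mu_i=(\frac18,0)$. If $d'\ge1$, then $f_{D'}\le\frac38-1$ there. The other nonzero triple intersections on $\PP^3$ and on the Lagrangian Grassmannian give $f_{D'}=-\frac18$ or $-\frac38$. So, for small $\epsilon>0$, the point with $\mu_1=\mu_2=(\frac18,\epsilon)$ and $\mu_3=(\frac18,-3\epsilon)$ violates only the inequality of $D$. That inequality is therefore needed for a family parametrized by a projective line.

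\medskip\noindent{\bf The full list can be redundant.}
Take $G$ of type $F_4$, with Bourbaki's numbering, and $n\ge22$. The varieties $G/P_{\alpha_1}$ and $G/P_{\alpha_2}$ have dimensions $15$ and $20$, and indices $8$ and $5$. Quantum products of Schubert classes never vanish \cite{FW}. Hence there is a datum $D=(\alpha_2,1,\dots,1,w,d)$ with $GW(D)\ne0$, and it has $d\ge4(n-2)$. For the same reason there are generic data
$$
D_1=(\alpha_1,1,\dots,1,w,d_1),\qquad D_2=(\alpha_1,s_{\alpha_1},\dots,s_{\alpha_1},ws_{\alpha_1},d_2),
$$
with $8d_1\le15n$ and $8d_2\le14n+1$. Since $\varpi_{\alpha_2}=\varpi_{\alpha_1}+s_{\alpha_1}\varpi_{\alpha_1}$ and $d>d_1+d_2$, we have $f_D<f_{D_1}+f_{D_2}$. By Lemma~\ref{lem:generic}, the inequality of $D$ is never needed in Theorem~\ref{th:main}(iii).

\begin{NB}
It would be interesting to decide, for $K\ne SU(N)$, exactly which data that are not Levi-movable are needed for some family.
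\end{NB}

\begin{thebibliography}{FMSS}
\small
\bibitem[AW]{AW} S.~Agnihotri, C.~Woodward, Eigenvalues of products of unitary matrices and quantum Schubert calculus, Math. Res. Lett. 5 (1998).
\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin, E.~Meinrenken, Lie group valued moment maps, J. Differential Geom. 48 (1998).
\bibitem[AB]{AB} M.~Atiyah, R.~Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem[BS]{BS} V.~Balaji, C.~S.~Seshadri, Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface, J. Algebraic Geom. 24 (2015).
\bibitem[Beh]{Beh} K.~Behrend, The Lefschetz trace formula for the moduli stack of principal bundles, thesis, Berkeley (1991); Semi-stability of reductive group schemes over curves, Math. Ann. 301 (1995).
\bibitem[Be]{Be} P.~Belkale, Local systems on $\PP^1-S$ for $S$ a finite set, Compositio Math. 129 (2001).
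\bibitem[BKi]{BKi} P.~Belkale, J.~Kiers, Vertices in multiplicative eigenvalue problem for arbitrary groups, arXiv:2306.16676.
\bibitem[BK]{BK} P.~Belkale, S.~Kumar, The multiplicative eigenvalue problem and deformed quantum cohomology, Adv. Math. 288 (2016).
\bibitem[BTW]{BTW} R.~Bott, S.~Tolman, J.~Weitsman, Surjectivity for Hamiltonian loop group spaces, Invent. Math. 155 (2004).
\bibitem[Da]{Da} G.~Daskalopoulos, The topology of the space of stable bundles on a compact Riemann surface, J. Differential Geom. 36 (1992).
\bibitem[EK]{EK} R.~Earl, F.~Kirwan, Complete sets of relations in the cohomology rings of moduli spaces of holomorphic bundles and parabolic bundles over a Riemann surface, Proc. London Math. Soc. 89 (2004).
\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile, B.~Sturmfels, Intersection theory on spherical varieties, J. Algebraic Geom. 4 (1995).
\bibitem[FP]{FP} W.~Fulton, R.~Pandharipande, Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. 62 (1997).
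\bibitem[FW]{FW} W.~Fulton, C.~Woodward, On the quantum product of Schubert classes, J. Algebraic Geom. 13 (2004).
\bibitem[KM]{KM} P.~Kronheimer, T.~Mrowka, Relations in singular instanton homology, arXiv:2210.07059.
\bibitem[Ku]{Ku} S.~Kumar, Kac--Moody groups, their flag varieties and representation theory, Birkh\"auser (2002).
\bibitem[LS]{LS} T.~Lam, M.~Shimozono, Quantum cohomology of $G/P$ and homology of affine Grassmannian, Acta Math. 204 (2010).
\bibitem[LaS]{LaS} Y.~Laszlo, C.~Sorger, The line bundles on the moduli of parabolic $G$-bundles over curves and their sections, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).
\bibitem[MW]{MW} E.~Meinrenken, C.~Woodward, Hamiltonian loop group actions and Verlinde factorization, J. Differential Geom. 50 (1998).
\bibitem[Mi]{Mi} L.~Mihalcea, On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms, Duke Math. J. 140 (2007).
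\bibitem[PS]{PS} A.~Pressley, G.~Segal, Loop groups, Oxford University Press (1986).
\bibitem[Ra]{Ra} J.~R{\aa}de, On the Yang--Mills heat equation in two and three dimensions, J. Reine Angew. Math. 431 (1992).
\bibitem[Ram]{Ram} D.~Ramras, The Yang--Mills stratification for surfaces revisited, arXiv:0805.2587.
\bibitem[Re]{Re} N.~Ressayre, On the quantum Horn problem, arXiv:1310.7331.
\bibitem[ST]{ST} H.~Sepp\"anen, V.~Tsanov, Unstable loci in flag varieties and variation of quotients, arXiv:1607.04231.
\bibitem[SL]{SL} R.~Sjamaar, E.~Lerman, Stratified symplectic spaces and reduction, Ann. of Math. 134 (1991).
\bibitem[St]{St} E.~Street, Recursive relations in the cohomology rings of moduli spaces of rank 2 parabolic bundles on the Riemann sphere, arXiv:1205.1730.
\bibitem[Te]{Te} C.~Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, Invent. Math. 134 (1998).
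\bibitem[TW]{TW} C.~Teleman, C.~Woodward, Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants, Ann. Inst. Fourier 53 (2003).
\bibitem[Wo]{Wo} C.~Woodward, The Yang--Mills heat flow on the moduli space of framed bundles on a surface, Amer. J. Math. 128 (2006).
\end{thebibliography}

\end{document}
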